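\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\Flux}{Flux}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}

\title{Mather theory and monotonicity of spectral invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spectral invariants, rotation vectors, invariant measures}

\begin{document}

\begin{abstract}
We give a short proof of Bisgaard's theorem that every Clarke subdifferential of the homogenized Lagrangian spectral invariant $\sigma_{H:L}$ is the rotation vector of an invariant measure of the flow of $H$. For every closed 1-form $\eta$, monotonicity bounds the growth of $\sigma_{H:L}$ in the direction $[\eta]$ by $\max\eta(X_H)$. The Hahn--Banach theorem turns these bounds into the measure. The argument builds on ideas of Polterovich and Sullivan, and uses only three formal properties of spectral invariants.

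We also give short proofs of the accompanying results: the description of the measures by chords, the action formula on Liouville manifolds, and the existence theorem for sublevel sets.
\end{abstract}

\maketitle

\section{Introduction}
Let $H$ be an autonomous Hamiltonian on a symplectic manifold $(M^{2n},\omega)$, with flow $\phi_H$. Which classes in $H_1(M;\R)$ are rotation vectors of $\phi_H$-invariant measures? For Tonelli Hamiltonians, Mather \cite{Mather} realized all subdifferentials of his $\alpha$-function in this way. Viterbo \cite{ViterboSH} and Monzner--Vichery--Zapolsky \cite{MVZ} recovered $\alpha$ by homogenizing spectral invariants, a construction which needs no convexity. Mather's existence theorem was then extended to non-convex $H$ by Viterbo \cite{ViterboNC} on $T^*\T^n$, by Vichery \cite{Vichery} on cotangent bundles, and by Bisgaard \cite{Bisgaard} on closed monotone manifolds. In the last case $\alpha$ is replaced by a function $\sigma_{H:L}$ attached to a Lagrangian $L$.

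The purpose of this paper is to derive Bisgaard's theorem from the inequality
\begin{equation}\label{key}
\sigma_{H:L}(b+t[\eta])-\sigma_{H:L}(b)\le t\max_M\eta(X_H),
\end{equation}
valid for all $b\in H^1(M;\R)$, all $t\ge0$ and all closed 1-forms $\eta$. It takes one line to prove. Its strength is that the left side depends only on the class of $\eta$, while on the right any representative may be used.

Section \ref{secres} states the main theorem and two complements, and Section \ref{seccomp} compares our proof with earlier ones. Section \ref{secsub} concerns sublevel sets. Preliminaries are in Section \ref{secprel} and proofs in Section \ref{secproof}. The whole proof of the main theorem is Section \ref{secmain}; the later proofs are independent additions.

\medskip\noindent
\textit{Setting and notation:} Our signs are $\iota_{X_H}\omega=-dH$ for functions and $\iota_{X_\eta}\omega=\eta$ for closed 1-forms, so that
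\begin{equation}\label{bracket}
dH(X_\eta)=\eta(X_H).
\end{equation}
We abbreviate $H\circ\psi$ to $H\psi$. The set of compactly supported $\phi_H$-invariant Borel probability measures is $\mathcal M(\phi_H)$. For a path $\gamma:[0,k]\to M$, the push-forward of normalized Lebesgue measure is $\mu_\gamma$. Results of \cite{Bisgaard} are numbered as in the arXiv version.

\section{Symplectic ``Mather theory'' from monotonicity}\label{secres}
Let $(M,\omega)$ be closed, connected and monotone. Let $L\subset M$ be a closed connected monotone Lagrangian with minimal Maslov number at least $2$ and $QH_*(L;\Z_2)\ne0$. The unit of $QH_*(L;\Z_2)$ has a Leclercq--Zapolsky spectral invariant $l_L:\widetilde{\Ham}(M,\omega)\to\R$ \cite{LZ}. Put $\mathcal H=\{H\in C^\infty(M)\mid\int H\omega^n=0\}$.

\begin{defi}[\cite{Bisgaard}]
For $H\in\mathcal H$ and $c\in H^1(M;\R)$, choose a symplectic isotopy $(\psi_t)_{t\in[0,1]}$ with $\psi_0=\id$ and flux $c$, and set
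\[
\sigma_{H:L}(c)=\lim_{\N\ni k\to\infty}\frac{l_L(\psi_1^{-1}\tilde\phi_H^k\psi_1)}{k}.
\]
Here $\tilde\phi_H^k$ is the class of the path $(\phi_H^{kt})_{t\in[0,1]}$.
\end{defi}

The main theorem is \cite[Theorem 2]{Bisgaard}. We include the preliminary assertions about $\sigma_{H:L}$, since the same argument proves them.

\begin{thm}\label{main}
Let $H\in\mathcal H$. The function $\sigma_{H:L}$ is well defined and Lipschitz. For every $c\in H^1(M;\R)$ and every Clarke subdifferential $h\in\partial\sigma_{H:L}(c)\subset H_1(M;\R)$, some $\mu\in\mathcal M(\phi_H)$ has rotation vector $\rho(\mu)=h$.
\end{thm}

Bisgaard remarks that his measures come from long chords \cite[Remark 4]{Bisgaard}. This too can be proved without Floer trajectories. Fix closed forms $\eta_b$ representing $b\in H^1(M;\R)$ and depending linearly on $b$. Let $\Psi_b$ be the time-one map of $X_{\eta_b}$, and put $L_b=\Psi_b(L)$. Denote by $\mathfrak C(c)$ the set of weak$^*$-limits of sequences $\mu_{\gamma_j}$, where $\gamma_j:[0,k_j]\to M$ is an orbit of $\phi_H$ with both ends on $L_{b_j}$ and with a capping $\widehat\gamma_j$, such that
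\begin{equation}\label{chords}
k_j\to\infty,\qquad b_j\to c,\qquad
\frac1{k_j}\Big(\int_0^{k_j}H(\gamma_j)\,dt-\int\widehat\gamma_j^*\omega\Big)\to\sigma_{H:L}(c).
\end{equation}

\begin{thm}\label{thmchord}
In Theorem \ref{main} one can choose $\mu$ to be a finite convex combination of elements of $\mathfrak C(c)$.
\end{thm}

\subsection{The non-compact setting}\label{secnc}
Now let $(M,\omega=d\lambda)$ be a Liouville manifold with end $[1,\infty)\times\Sigma$, and let $L$ be a closed connected Lagrangian on which $\lambda$ is exact. Assume that $\phi_H$ is complete and that $\mathcal O_+(X)=\overline{\bigcup_{t\ge0}\phi_H^t(X)}$ is compact whenever $X$ is. Choose the $\eta_b$ so that on the end they are pulled back from $\Sigma$. The radial component of $X_{\eta_b}$ is then bounded, so $\Psi_b$ exists. As in \cite{Bisgaard,MVZ}, one defines $\sigma_{H:L}(b)$ using $\Psi_b$, after cutting off $H$ outside a neighbourhood of $\mathcal O_+(L_b)$. The following is \cite[Theorem 8]{Bisgaard}.

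\begin{thm}\label{thmnc}
In this setting $\sigma_{H:L}$ is locally Lipschitz. For every $c\in H^1(M;\R)$ and $h\in\partial\sigma_{H:L}(c)$ there is a $\mu\in\mathcal M(\phi_H)$ with $\rho(\mu)=h$ and
\[
\int\big(H-\lambda(X_H)\big)\,d\mu=\sigma_{H:L}(c)-\langle c,h\rangle .
\]
\end{thm}

\section{Comparison with earlier proofs}\label{seccomp}
The proofs in \cite{ViterboNC,Vichery,Bisgaard} share one plan. They first relate subdifferentials of the time-$k$ spectral invariant to orbits of length $k$. Viterbo and Vichery do this with generating functions. Bisgaard uses Floer continuation trajectories, Usher's theorem on optimal cycles \cite{Usher}, Gromov compactness and a perturbation argument for degenerate chords. All three then need a theorem on the behaviour of subdifferentials under uniform limits, such as Jourani's \cite{Jourani}, in order to let $k\to\infty$. The measure is finally assembled from limits of orbit segments.

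Our proof of Theorem \ref{main} has none of these steps. We let $k\to\infty$ first, so that only an inequality has to survive the limit. No orbit is constructed, and nothing is used about $\partial\sigma_{H:L}$ beyond its definition. Floer theory enters only through three basic properties of $l_L$, which are already used in \cite{Bisgaard,MVZ} to define the homogenized invariant and show that it is Lipschitz.

The ingredients are known. The closest argument is Polterovich's \cite[Section 3]{Polterovich}. He moves a non-displaceable set along $X_\eta$, for an arbitrary $\eta$ in a class $a$, and integrates \eqref{bracket}. An averaging argument, which he credits to Entov, then gives a measure with a lower bound on $|\langle a,\rho(\mu)\rangle|$. Duality between invariant measures and closed forms goes back to Schwartzman \cite{Schwartzman} and Sullivan \cite{Sullivan}, and Polterovich mentions that his first proof was based on \cite{Sullivan}. The properties of homogenization in Step 1 below, and a Lipschitz estimate of the same kind as \eqref{key}, are in \cite{MVZ} for cotangent bundles. What we add is the observation that the one-sided estimate \eqref{key}, used for all closed forms at once, prescribes the entire rotation vector.

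For the complements we use Lemma \ref{envelope}, whose statement parallels the finite-time estimates of \cite{Vichery,Bisgaard}. We prove it by the familiar device of deforming a Hamiltonian while its spectral invariant is confined to a fixed spectrum (compare \cite{Schwarz}).

\section{Invariant measures in sublevel sets}\label{secsub}
The second part of \cite{Bisgaard} does not involve spectral invariants. Its existence theorem is proved there by deforming $\omega$, following Entov and Polterovich. Flowing along $X_\eta$ as in \cite{Polterovich} makes this deformation unnecessary.

Let $L$ be a closed Lagrangian in any $(M,\omega)$, and let $H$ be proper and bounded below. For a Lagrange isotopy $\psi:[0,1]\times L\to M$ starting at $L$, put $\Flux_L(\psi)=\int_0^1[\omega(\partial_t\psi_t,d\psi_t\,\cdot)]\,dt\in H^1(L;\R)$. Let $\kappa(c)$ be the infimum of $\max_{\psi_1(L)}H$ over those $\psi$ with flux $c$. The following is \cite[Theorem 27 and Remark 28]{Bisgaard}.

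\begin{thm}\label{thmsub}
Let $E\le\kappa(c)$ be a real number, $U=\{H<E\}$ and $a\in H^1(U;\R)$. Suppose a Lagrange isotopy $\psi$ starting at $L$ satisfies $\psi_1(L)\subset U$ and $\Flux_L(\psi)-c=\psi_1^*a$. Put $m=\max_{\psi_1(L)}H$ and let $0<\epsilon<E-m$. Then
\[
C=\{m+\epsilon/2\le H\le E-\epsilon/2\}
\]
supports an ergodic $\mu\in\mathcal M(\phi_H)$ with $\langle a,\rho(\mu)\rangle\le m-E+\epsilon$, where $\rho(\mu)$ is taken in $H_1(U;\R)$.
\end{thm}

\section{Preliminaries}\label{secprel}
Let $M$ be closed and $L$ as in Section \ref{secres}. The number $l_L(F)\in\R$ is defined for every $F\in C^\infty([0,1]\times M)$. Call $F$ \emph{normalized} if $F_t\in\mathcal H$ for all $t$. We quote the following from \cite[Section 1.1]{LZ}.
\begin{itemize}
\item[(S1)] $l_L(F)-l_L(G)\le\int_0^1\max_M(F_t-G_t)\,dt$.
\item[(S2)] For normalized $F$, the number $l_L(F)$ depends only on the class $\tilde\phi_F\in\widetilde{\Ham}(M,\omega)$ of its flow. It is also written $l_L(\tilde\phi_F)$.
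\item[(S3)] $l_L(\tilde\phi\tilde\psi)\le l_L(\tilde\phi)+l_L(\tilde\psi)$.
\end{itemize}
The flux of the symplectic isotopy generated by $(X_t)_{t\in[0,1]}$ is $\int_0^1[\iota_{X_t}\omega]\,dt$. Flux is additive under composition, and an isotopy of flux zero ends at a Hamiltonian diffeomorphism \cite[Section 10.2]{MS}.

\subsection{Subdifferentials and rotation vectors}
For a locally Lipschitz $\sigma:H^1(M;\R)\to\R$, a class $h\in H_1(M;\R)$ belongs to $\partial\sigma(c)$ if, by definition \cite{Clarke},
\[
\langle a,h\rangle\le\sigma^\circ(c;a):=\limsup_{b\to c,\ t\downarrow0}\frac{\sigma(b+ta)-\sigma(b)}t
\qquad\text{for all }a\in H^1(M;\R).
\]
The rotation vector of $\mu\in\mathcal M(\phi_H)$ is defined by $\langle[\eta],\rho(\mu)\rangle=\int\eta(X_H)\,d\mu$ for all closed $\eta$.

\subsection{Chords}\label{secchords}
This subsection is needed only for Theorems \ref{thmchord} and \ref{thmnc}. A \emph{chord} of $F$ is an orbit $\gamma:[0,1]\to M$ with both ends on $L$. A \emph{capping} $\widehat\gamma$ is a disc whose boundary is $\gamma$ followed by a path in $L$. The \emph{action} of the capped chord is $\int_0^1F_t(\gamma)\,dt-\int\widehat\gamma^*\omega$. The set $\Spec(F)$ of all such actions has empty interior, a standard consequence of Sard's theorem. We also use spectrality \cite[Section 1.1]{LZ}:
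\begin{itemize}
\item[(S4)] Every $F$ has a \emph{carrier}, that is, a capped chord of action $l_L(F)$.
\end{itemize}

In the Liouville setting we use, as \cite{Bisgaard} does, the version of this theory for manifolds convex at infinity (see \cite{Leclercq,MVZ} and the first footnote in \cite[Section 1.1]{LZ}). There ``normalized'' means compactly supported, and (S1)--(S4) hold for such Hamiltonians. Setting $l_L(F+m)=l_L(F)+m$ for $m\in\R$ extends (S1) and (S4) to Hamiltonians which are constant outside a compact set. The cut-off in Section \ref{secnc} is immaterial. Indeed, the spectrum stays fixed along the linear interpolation between two cut-offs, so $l_L$ does too, by (S1) and (S4).

\section{Proofs of results}\label{secproof}
We write $l=l_L$ and $\sigma=\sigma_{H:L}$.

\subsection{Proof of Theorem \ref{main}}\label{secmain}

\emph{Step 1: homogenization.} For $F\in\mathcal H$ the sequence $l(kF)=l(\tilde\phi_F^k)$ is subadditive by (S3), and it is at least $l(0)+k\min F$ by (S1). Hence $\zeta(F)=\lim_k l(kF)/k$ exists in $\R$. For $F,G\in\mathcal H$ and $\phi\in\Ham(M,\omega)$ we have
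\begin{equation}\label{zeta}
\zeta(F)-\zeta(G)\le\max_M(F-G),\qquad\zeta(F\phi)=\zeta(F).
\end{equation}
The inequality follows from (S1). For the equality, lift $\phi$ to $\tilde\phi$. By (S3),
\[
l(kF\phi)=l(\tilde\phi^{-1}\tilde\phi_F^k\tilde\phi)\le l(kF)+l(\tilde\phi^{-1})+l(\tilde\phi).
\]
So $\zeta(F\phi)\le\zeta(F)$, and the reverse inequality follows by symmetry.

The flow $\psi_1^{-1}\phi_H^t\psi_1$ is generated by $H\psi_1\in\mathcal H$, so the definition of $\sigma$ reads $\sigma(c)=\zeta(H\psi_1)$. If $\psi'$ is another isotopy of flux $c$, then $\psi_1^{-1}\psi_1'$ is Hamiltonian. By \eqref{zeta}, $\sigma$ is well defined.

\smallskip
\emph{Step 2: the inequality.} Let $\eta$ be any closed 1-form, $\theta_t$ the flow of $X_\eta$, and $\psi$ an isotopy of flux $b$. The isotopy $(\theta_{st}\psi_s)_{s\in[0,1]}$ has flux $b+t[\eta]$. For $t\ge0$, \eqref{zeta} and \eqref{bracket} give
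\[
\sigma(b+t[\eta])-\sigma(b)=\zeta(H\theta_t\psi_1)-\zeta(H\psi_1)\le\max_M(H\theta_t-H)\le t\max_M\eta(X_H).
\]
This is \eqref{key}. Taking representatives which depend linearly on their class, we see that $\sigma$ is Lipschitz. For $h\in\partial\sigma(c)$, the definition of the subdifferential now gives
\begin{equation}\label{dom}
\langle[\eta],h\rangle\le\max_M\eta(X_H)\qquad\text{for every closed 1-form }\eta.
\end{equation}

\smallskip
\emph{Step 3: the measure.} On the subspace $\{\eta(X_H)\mid d\eta=0\}$ of $C^0(M)$ define
\[
\Lambda(\eta(X_H))=\langle[\eta],h\rangle.
\]
This linear functional is well defined: if $\eta(X_H)\equiv0$, then \eqref{dom} for $\pm\eta$ gives $\langle[\eta],h\rangle=0$. By \eqref{dom} and the Hahn--Banach theorem, $\Lambda$ extends linearly to $C^0(M)$ with $\Lambda(f)\le\max f$ for all $f$. Applying this to $\pm f$ gives $\min f\le\Lambda(f)\le\max f$. By the Riesz theorem, $\Lambda$ is therefore integration against a Borel probability measure $\mu$, and
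\[
\int\eta(X_H)\,d\mu=\langle[\eta],h\rangle\qquad\text{for every closed 1-form }\eta.
\]
For $\eta=d(f\phi_H^t)$ with $f\in C^\infty(M)$, this says $\frac d{dt}\int f\phi_H^t\,d\mu=0$. So $\mu$ is invariant. For general $\eta$ it says $\rho(\mu)=h$. \qed

\begin{rem}
Steps 2 and 3 use only \eqref{zeta}. Theorem \ref{main} therefore holds for $\sigma(c)=\zeta(H\psi_1)$, where $M$ is any closed symplectic manifold and $\zeta:\mathcal H\to\R$ is any functional satisfying \eqref{zeta}.
\end{rem}

\subsection{Proofs of Theorems \ref{thmchord} and \ref{thmnc}}
Until the proof of Theorem \ref{thmnc}, $M$ is closed. We use variation of constants: if $\varphi_s^t$ is the flow of the vector field $X+sY$, then
\begin{equation}\label{var}
\partial_s\varphi_s^1=D\varphi_s^1\cdot\int_0^1(\varphi_s^t)^*Y\,dt.
\end{equation}

\begin{lemma}\label{envelope}
Let $F,G$ be autonomous and normalized. Then $F$ has a carrier $\gamma$ with
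\[
\limsup_{s\downarrow0}\frac{l(F+sG)-l(F)}s\le\int_0^1G(\gamma(t))\,dt.
\]
\end{lemma}

\begin{proof}
First, limits of carriers are carriers. Indeed, let $F^j\to F$ in $C^\infty$, and let $\gamma_j$ be carriers of $F^j$ whose initial points converge. Then $\gamma_j$ converges in $C^1$ to a chord $\gamma$ of $F$. Attaching thin strips to the $\widehat\gamma_j$ gives cappings of $\gamma$ whose actions tend to $\lim l(F^j)=l(F)$. These actions lie in one coset of the discrete group $\omega(\pi_2(M,L))$, so they eventually equal $l(F)$. In particular, the non-empty set $Z\subset L$ of initial points of carriers of $F$ is compact.

Put $g=\int_0^1G\phi_F^t\,dt$ and fix $m>\max_Zg$. It suffices to bound the upper limit by $m$. Choose a smooth $\beta\ge0$ with compact support in $\{g<m\}$ and $\beta=1$ near $Z$. Then $u=(1-\beta)(g-m)$ vanishes on an open neighbourhood $V$ of $Z$ in $M$, and $g\le u+m$ everywhere.

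By \eqref{var}, the isotopy $\chi_s=\phi_F^{-1}\phi^1_{F+sG}$ is generated by the normalized Hamiltonian
\[
g_s=\int_0^1G\phi^t_{F+sG}\chi_s^{-1}\,dt=g+O(s).
\]
The family $\phi^t_{F+rG}$, $(r,t)\in[0,s]\times[0,1]$, shows that $\tilde\phi_{F+sG}$ is also represented by the path $t\mapsto\phi_F^t\chi_{st}$. That path is generated by $F+s\,g_{st}\phi_F^{-t}$. So (S2) and (S1) give
\begin{equation}\label{compare}
l(F+sG)\le l(F^s)+sm+O(s^2),\qquad\text{where }F^s_t=F+s\,u\phi_F^{-t}.
\end{equation}

By the first paragraph and compactness of $L$, for small $s$ every carrier of $F^s$ starts in $V$. The flow of $F^s$ is $\phi_F^t\phi_u^{st}$, so such a carrier is a chord of $F$ along which $F^s=F$. Hence $l(F^s)\in\Spec(F)$ for all small $s\ge0$. Since $l(F^s)$ is continuous in $s$ and $\Spec(F)$ contains no interval, $l(F^s)=l(F)$ for these $s$. Now \eqref{compare} gives the bound.
\end{proof}

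\begin{proof}[Proof of Theorem \ref{thmchord}]
The measures in $\mathfrak C(c)$ are invariant because $k_j\to\infty$, and $\mathfrak C(c)$ is weak$^*$-compact by a diagonal argument. So the convex hull of $\rho(\mathfrak C(c))$ is compact. By the separation theorem, it suffices to find for each $a\in H^1(M;\R)$ a $\nu\in\mathfrak C(c)$ with $\langle a,\rho(\nu)\rangle\ge\sigma^\circ(c;a)$.

The functions $\sigma_k(b)=l(kH\Psi_b)/k$ converge pointwise to $\sigma$, and by (S1)
\begin{equation}\label{equi}
|\sigma_k(b)-\sigma_k(b')|\le\max_M|H\Psi_b-H\Psi_{b'}|.
\end{equation}
Choose $c_j\to c$ and $t_j\downarrow0$ realizing the upper limit $\sigma^\circ(c;a)$. Then choose $k_j\ge j$ so large that
\[
q_j:=\frac{\sigma_{k_j}(c_j+t_ja)-\sigma_{k_j}(c_j)}{t_j}\longrightarrow\sigma^\circ(c;a).
\]
The function $t\mapsto\sigma_{k_j}(c_j+ta)-q_jt$ has equal values at the ends of $[0,t_j]$, so it attains its minimum on that interval at some $s_j<t_j$. At $b_j=c_j+s_ja$, the upper right derivative of $\sigma_{k_j}$ in the direction $a$ is thus at least $q_j$.

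By \eqref{var} and \eqref{bracket},
\[
H\Psi_{b+sa}=H\Psi_b+s\,\xi_b(X_H)\circ\Psi_b+O(s^2),\qquad\xi_b=\int_0^1(\Psi_{tb})_*\eta_a\,dt.
\]
The form $\xi_b$ is closed, represents $a$ and depends smoothly on $b$. By (S1), the error $O(s^2)$ does not affect the derivative of $l$. Apply Lemma \ref{envelope} to $F=k_jH\Psi_{b_j}$ and $G=k_j\,\xi_{b_j}(X_H)\circ\Psi_{b_j}$. Here $G$ is normalized, being the derivative of a normalized family. Transport the resulting carrier by $\Psi_{b_j}$ and rescale time. We obtain a capped orbit $\gamma_j:[0,k_j]\to M$ of $\phi_H$, with ends on $L_{b_j}$ and action $k_j\sigma_{k_j}(b_j)$, such that
\[
\int\xi_{b_j}(X_H)\,d\mu_{\gamma_j}\ge q_j.
\]
By \eqref{equi}, $\sigma_{k_j}(b_j)\to\sigma(c)$, so \eqref{chords} holds. Any weak$^*$-limit point $\nu$ of $(\mu_{\gamma_j})$ lies in $\mathfrak C(c)$ and satisfies $\langle a,\rho(\nu)\rangle=\int\xi_c(X_H)\,d\nu\ge\sigma^\circ(c;a)$.
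\end{proof}

\begin{proof}[Proof of Theorem \ref{thmnc}]
Let $B$ be a closed ball centred at $c$, and cut off $H$ outside a neighbourhood of the compact set $K=\mathcal O_+(\bigcup_{b\in B}L_b)$. This changes neither $\sigma|_B$ nor the forward orbits of the $L_b$ with $b\in B$. By \eqref{equi}, $\sigma$ is Lipschitz on $B$. The last two proofs apply unchanged, since all their Hamiltonians are constant outside a compact set and the orbits $\gamma_j$ lie in $K$ for large $j$. Hence $h=\rho(\mu)$ for a convex combination $\mu$ of elements of $\mathfrak C(c)$.

Cartan's formula gives $\Psi_{tb}^*\eta_b=\eta_b$ and
\[
\Psi_b^*(\lambda-\eta_b)=\lambda+d\int_0^1\lambda(X_{\eta_b})\circ\Psi_{tb}\,dt.
\]
So $\lambda-\eta_b$ has a primitive on $L_b$ which is bounded uniformly in $b\in B$. For orbits as in \eqref{chords}, Stokes' theorem yields $\int\widehat\gamma_j^*\omega=\int_{\gamma_j}(\lambda-\eta_{b_j})+O(1)$. Passing to the limit in \eqref{chords}, we find
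\[
\int\big(H-\lambda(X_H)\big)\,d\nu+\langle c,\rho(\nu)\rangle=\sigma(c)\qquad\text{for all }\nu\in\mathfrak C(c).
\]
This identity is preserved by convex combinations, so it holds for $\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{thmsub}}
Put $\Delta=E-m-\epsilon$, and let $\eta$ be any closed 1-form on $U$ in the class $-a$. Suppose every trajectory of $X_\eta$ starting on $\psi_1(L)$ stayed in the compact set $\{H\le E-\epsilon/2\}$ up to time $1$. Following $\psi$ by this flow would give a Lagrange isotopy of flux $c$ ending in that set, which contradicts $\kappa(c)\ge E$. So some trajectory crosses $C$, from its lower level to its upper level, in time at most $1$. By \eqref{bracket}, $\max_C\eta(X_H)\ge\Delta$.

As in \cite{Polterovich}, apply this to the forms $\frac1T\int_0^T(\phi_H^t)^*\eta\,dt$, which also represent $-a$. For each $T>0$ we get an orbit $\gamma_T:[0,T]\to C$ of $\phi_H$ with $\int\eta(X_H)\,d\mu_{\gamma_T}\ge\Delta$. A weak$^*$-limit point as $T\to\infty$ is an invariant measure $\mu$ on $C$ with $\langle a,\rho(\mu)\rangle\le-\Delta$. One of its ergodic components satisfies the same inequality. \qed

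\end{document}
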